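\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\title{Lines on Smooth Cubic Threefolds\\ over the Field with Nine Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exa}{Example}
\newtheorem{prop}{Proposition}

\begin{document}
\maketitle

\begin{abstract}
A smooth cubic threefold over $\F_q$ is known to contain a rational line
if $q\ge 11$, and need not contain one if $q\le 5$. Debarre, Laface and
Roulleau, who proved both facts, left open the cases $q=7,8,9$.

We settle the case $q=9$: every smooth cubic threefold over $\F_9$
contains a rational line. The proof uses the triple point of the theta
divisor of the intermediate Jacobian, Dieudonn\'e modules, and Hermitian
forms of rank two. It needs no machine computation. The cases $q=7,8$
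remain open.
\end{abstract}

\section{Introduction}

The lines on a smooth cubic threefold $X\subset\PP^4$ are parametrized by
a smooth surface of general type, the Fano surface. Many constructions on
$X$ begin with the choice of a line. For instance, Bombieri and
Swinnerton-Dyer \cite{BSD} studied the zeta function of $X$ through the
conic bundle obtained by projecting from one. Over a finite field $\F_q$
it is therefore natural to ask whether a line defined over $\F_q$ always
exists.

In 2015, Debarre, Laface and Roulleau \cite{DLR} computed the zeta function
of the Fano surface in terms of that of $X$. They deduced that the number
$N$ of rational lines is positive for all $q\ge 11$. For $q\le 13$ their
bound is
\begin{center}
(DLR) \hspace{20pt} $N\ge 1-3q+q^2-2(q+1)\sqrt q.$
\end{center}
They also found by computer smooth cubic threefolds with $N=0$ for
$q=2,3,4,5$. This left the three fields $\F_7$, $\F_8$ and $\F_9$. The
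question is recorded as open in \cite{BD} and in \cite{FGIMS}, and the
latter paper gives an example over $\F_7$ with only eight lines.

For $q=9$, the bound (DLR) reads $N\ge -5$. Our result is the following.

\begin{thm}\label{main}
Every smooth cubic threefold over $\F_9$ contains a line defined over
$\F_9$.
\end{thm}

So a rational line exists whenever $q\ge 9$. We do not settle the cases
$q=7$ and $q=8$.

The proof lists the possible zeta functions of a cubic with $N=0$ and then
excludes them through the polarization of the intermediate Jacobian. For
Jacobians of curves, arguments of this kind are due to Serre and Lauter
\cite{La1,La2} and to Howe and Lauter \cite{HL}. We use Serre's description
of polarizations by Hermitian forms, and the observation of Howe and Lauter
that two factors glued along $2$-torsion give an involution. Two further
ingredients are needed. The first is that an abelian surface of small
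degree can be forced to lie in the theta divisor, and then its tangent
plane is a line on the cubic. The second is a bound for the gluing of a
supersingular factor which, unlike the one in \cite{HL}, does not require
the other factor to be ordinary.

The sections follow the steps of the proof. In Section \ref{zeta} we sort
the possible zeta functions into four types. In Section \ref{theta} we give
two criteria for the existence of a line, valid over every finite field of
odd characteristic. Two of the types are excluded in Section \ref{glue},
and the other two in Section \ref{herm}. Section \ref{rest} shows why the
method does not suffice for $q=7,8$.

\section{Zeta Functions}\label{zeta}

\noindent
NOTATION. Let $k=\F_q$, and let $X\subset \PP^4$ be a smooth cubic
threefold over $k$. Write $F(X)$ for its Fano surface and $N=\#F(X)(k)$.
Let $J$ be the Albanese variety of $F(X)$, which plays the role of the
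intermediate Jacobian. It has dimension $5$. Abelian subvarieties are
defined over $k$ unless we say otherwise.

For an abelian variety over $k$, we write $\pi$ for the Frobenius
endomorphism and $\bar\pi=q/\pi$. If the eigenvalues of $\pi$ are
$\alpha_1,\bar\alpha_1,\dots,\alpha_g,\bar\alpha_g$, the {\it real Weil
polynomial} is $\prod (t-\alpha_i-\bar\alpha_i)\in\Z[t]$. Let
$$h(t)=\prod_{i=1}^5(t-x_i),\qquad -2\sqrt q\le x_i\le 2\sqrt q,$$
be the real Weil polynomial of $J$, and put $s=\sum x_i$.

\vspace{10pt}
By \cite[Theorem 4.1 and the proof of Theorem 4.5]{DLR},
\begin{equation}\label{count}
N=1+5q+q^2-(q+1)s+\sum_{i<j}x_ix_j .
\end{equation}
When $q=9$, we factor $h(t)=(t-6)^n h_0(t)$ with $h_0(6)\ne 0$. Then
$h_0(6)$ is a positive integer.

\begin{prop}\label{list}
If $q=9$ and $N=0$, then $h$ is of one of the four types in Table 1.
\end{prop}

\begin{table}[h]
\begin{center}
\caption{Real Weil polynomials with $N=0$ over $\F_9$}
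\vspace{5pt}
\begin{tabular}{|c|c|l|}
\hline
Type & $n$ & Condition \\
\hline
I   & $1$ & $1\le h_0(6)\le 8$ \\
II  & $2$ & $h_0(6)\in\{1,\dots,12\}\cup\{30,\dots,35\}\cup\{60\}$ \\
III & $2$ & $h_0=(t+6)(t^2-t-27)$ \\
IV  & $3$ & $h_0=(t+5)^2$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\noindent
Proof: Put $\delta_i=6-|x_i|$ and $\varphi(u)=u(12-u)$, so that
$\varphi(\delta_i)=36-x_i^2$. By (\ref{count}) we have
$\sum_{i<j}x_ix_j=10s-127$, which can be rewritten as
\begin{equation}\label{phi}
\sum_{i=1}^5\varphi(\delta_i)=26-(s-10)^2 .
\end{equation}
In particular, the integer $s$ satisfies $5\le s\le 15$.

The function $\varphi$ increases on $[0,6]$, and
$\varphi(u)+\varphi(v)\ge\varphi(u+v)$ for $u,v\ge0$. If
$\sum\delta_i\ge 3$, we could decrease the $\delta_i$ until their sum is
$3$, and conclude that the left side of (\ref{phi}) is at least
$\varphi(3)=27$. Hence $\sum\delta_i<3$. So no $x_i$ vanishes, and $s$
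differs by less than $3$ from $6\sum{\rm sign}(x_i)$. The sum of the signs
is odd, so it must be $1$, and $s\le 8$. Number the roots so that
$x_1\ge x_2\ge x_3>0>x_4\ge x_5$, and put
$$a=\delta_1+\delta_2+\delta_3,\qquad b=\delta_4+\delta_5=a+s-6 .$$
By (\ref{phi}),
$$\varphi(a)+\varphi(b)\le 1,\ 10,\ 17,\ 22
\qquad\text{for } s=5,\ 6,\ 7,\ 8 \text{ respectively.}$$
If $s=5$, then $a\ge1$ and $\varphi(a)\ge 11$, which is impossible. If
$s=6,7,8$ and $a\ge\frac12$, then $\varphi(a)+\varphi(b)$ is at least
$11.5$, $21.5$, $29.5$ respectively. Therefore
$$s\in\{6,7,8\},\qquad a<\tfrac12 .$$

Now put $y_i=6-x_i$. These numbers lie in $[0,12]$, and $y_1+y_2+y_3=a$.
Their product is an integer, and is at most $144(a/3)^3<1$. So $y_1=0$.
If $y_2\neq0$, then $n=1$ and
$$h_0(6)=y_2y_3y_4y_5\le 144(a/2)^2<9,$$
which is Type I.

Suppose that $y_2=0$. We have $\sum y_i=30-s$ and
$\sum_{i<j}y_iy_j=233-14s$. So $y_3=a$, $y_4$ and $y_5$ are the roots of
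$$y^3-(30-s)y^2+(233-14s)y-m$$
for some integer $m\ge0$. Evaluating at $y=12$ gives
$$0\le 204-24s-m=(12-a)\delta_4\delta_5\le 3b^2<3\left(s-\tfrac{11}{2}\right)^2 .$$
Thus $m=60$ if $s=6$, $\ 30\le m\le 36$ if $s=7$, and $0\le m\le 12$ if
$s=8$. For $m=36$ the cubic is $(y-12)(y^2-11y+3)$, which gives Type III.
For $m=0$ it is $y(y-11)^2$, which gives Type IV. In the remaining cases
$n=2$ and $h_0(6)=m$, which is Type II. $\square$

\section{The Theta Divisor}\label{theta}

In this section $q$ is any odd prime power. Let $\Theta\subset J$ be the
image of the difference map $F(X)\times F(X)\to J$. It is defined over $k$.
We use two classical facts, which hold over $\bar k$ in characteristic
different from $2$.

\vspace{10pt}
\noindent
{\bf (3.1)} The divisor $\Theta$ defines a principal polarization
$\lambda$ of $J$. Its only singular point is the origin, which has
multiplicity $3$. The projectivized tangent cone $X'\subset\PP(T_0J)$ at
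that point is isomorphic to $X$. This is Mumford's theorem; see \cite{Be}.

\vspace{10pt}
\noindent
{\bf (3.2)} The differential of the Albanese map sends each tangent plane
of $F(X)$ to a plane in $T_0J$. The resulting Gauss map
$F(X)\to{\rm Gr}(2,T_0J)$ is a bijection onto the set of lines of $X'$.
This is the tangent bundle theorem \cite{CG,AK}, together with the
identification of the cone in \cite{Be}.

\vspace{10pt}
The cubic $X'$ and the Gauss map are defined over $k$. So the unique
preimage of a rational line of $X'$ is fixed by the Galois group. To show
that $N>0$, it is therefore enough to find a rational line on $X'$.

\vspace{10pt}
\noindent
{\bf Definition } For an abelian subvariety $B\subset J$, let $\Delta(B)$
be the kernel of the polarization $\lambda|_B$. Its order is a square
$d(B)^2$, and we call $d(B)$ the {\it degree} of $B$.
\vspace{10pt}

Thus $d(B)=\Theta\cdot B$ for an elliptic curve, and
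$(\Theta|_B)^2=2d(B)$ for a surface. Let $B'$ be the complement of $B$ with
respect to $\lambda$. Since $\lambda$ is principal,
$$\Delta(B)=B\cap B'=\Delta(B')$$
as group schemes, and $\lambda$ pulls back to the product polarization
under the addition map $B\times B'\to J$.

The first criterion is the analogue for cubic threefolds of
\cite[Theorem 2.2]{HL}.

\begin{prop}\label{two}
If $J$ has an abelian subvariety $B\ne 0,J$ with $d(B)\le 2$, then $N>0$.
\end{prop}

\noindent
Proof: The group $\Delta(B)$ has order $1$ or $4$ and carries a
nondegenerate alternating pairing, so it is killed by $2$. Hence the
involution $(1,-1)$ of $B\times B'$ descends to an involution $\sigma$ of
$(J,\lambda)$ defined over $k$. The divisor $\sigma(\Theta)$ is a translate
of $\Theta$ and is singular at the origin. By (3.1) it equals $\Theta$. So
the differential $\tau$ of $\sigma$ preserves $X'$. The addition map is
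\'etale, so both $1$ and $-1$ are eigenvalues of $\tau$.

Let $f$ be an equation of $X'$ over $k$. Then $f\circ\tau=\pm f$. Replacing
$\tau$ by $-\tau$ if necessary, we may assume that $f\circ \tau=f$. Since
$f$ has odd degree, it vanishes on the $(-1)$-eigenspace of $\tau$. If this
space has dimension at least $2$, we have a rational line.

Otherwise there are coordinates $z,u_1,\dots,u_4$ over $k$ in which
$$f=z^2\ell(u)+g(u),$$
with $\ell$ linear and $g$ cubic. Here $\ell\ne0$, since $X'$ is not a
cone. The plane cubic $\ell=g=0$ is smooth. Indeed, at a singular point $u$
we would have $dg=c\,d\ell$ for some $c\in\bar k$, and $(\sqrt{-c},u)$
would be a singular point of $X'$. A smooth plane cubic over a finite field
has a rational point $u$. The line through $(1,0)$ and $(0,u)$ then lies on
$X'$. $\square$

\begin{prop}\label{three}
Let $B\subset J$ be an abelian surface with $d(B)\le3$. Suppose that
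$B_{\bar k}$ contains no elliptic curve of degree at most $2$. Then
$B\subset\Theta$, and $N>0$.
\end{prop}

\noindent
Proof: Suppose that $B\not\subset\Theta$, and work over $\bar k$. Then
$D=\Theta|_B$ is an effective divisor with $D^2\le 6$ and with multiplicity
at least $3$ at the origin. Recall that any two curves on an abelian
surface have nonnegative intersection number. An integral curve on $B$ is
either a translate of an elliptic subgroup, with self-intersection $0$, or
has geometric genus at least $2$ and self-intersection at least $2$.

Suppose first that $D=E+D'$, with $E$ elliptic and $D'$ effective. By
hypothesis $E\cdot D'=E\cdot D\ge3$, so
$$6\ge D^2=2E\cdot D'+D'^2\ge 6 .$$
Hence $D'^2=0$ and $E\cdot D'=3$. The first equality shows that $D'$ is a
sum of $r$ translates of one elliptic curve $E'$. We have
$r(E\cdot E')=3$, while $E\cdot E'=D\cdot E'\ge3$. So $r=1$, and $D$ is a
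sum of two smooth curves. Such a divisor has no point of multiplicity $3$.

So every component of $D$ has self-intersection at least $2$. If $D$ had
two components, equal or not, the Hodge index theorem would give
$D^2\ge 2+2+2\cdot2=8$. Thus $D$ is integral. Its arithmetic genus is
$1+D^2/2\le4$, and the singular point at the origin lowers the genus by at
least $3$. Its geometric genus is then at most $1$, a contradiction.

Hence $B\subset\Theta$. The plane $T_0B$ lies in the tangent cone of
$\Theta$, so $\PP(T_0B)$ is a rational line on $X'$. $\square$

\section{Supersingular Factors}\label{glue}

To apply these criteria we need to bound degrees. Howe and Lauter
\cite[Section 3]{HL} show that a factor on which Frobenius is an integer
splits off if its complement is ordinary and the number $h_0(2p)$ below is
squarefree. Over $\F_{p^2}$ the following more precise statement holds for
any complement.

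\begin{lem}\label{divides}
Let $A$ be a principally polarized abelian variety over $\F_{p^2}$ with
real Weil polynomial $(t-2p)^nh_0(t)$, where $h_0(2p)\neq0$. Let $S$ be the
largest abelian subvariety on which $\pi=p$. Then $\dim S=n$, and $d(S)^2$
divides $h_0(2p)$.
\end{lem}

\noindent
Proof: Frobenius is semisimple, so $\dim S=n$, and the complement $B$ of
$S$ has real Weil polynomial $h_0$. The group scheme $\Delta=S\cap B$ has
order $d(S)^2$. It lies in the kernel of $\pi-p$ on $B$, which has order
$p^{\dim B}h_0(2p)$. This proves the divisibility away from $p$.

For the $p$-primary part $\Delta_p$, we use contravariant Dieudonn\'e
modules over $W=W(\F_{p^2})$. The Frobenius automorphism of $W$ has order
$2$. So the operators $F$ and $V$ are semilinear for the {\it same}
automorphism, and $F-V$ is semilinear too. On the module of an abelian
variety we have $F^2=\pi$, $V^2=\bar\pi$ and $FV=VF=p$.

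On $M(S)$ we have $F^2=p=FV$, and $F$ is injective, so $F=V$. The module
$M(\Delta_p)$ is a quotient both of $M(S)$ and of $M=M(B)$. It is therefore
a quotient of $M/(F-V)M$. Now
$$(F-V)^2=\pi+\bar\pi-2p .$$
The right side is an isogeny of $B$ of degree $h_0(2p)^2$, so its cokernel
on $M$ has length $2v_p(h_0(2p))$. Hence $F-V$ is injective and
$M/(F-V)M$ has length $v_p(h_0(2p))$. The order of $\Delta_p$ is $p$ raised
to the length of $M(\Delta_p)$, and the lemma follows. $\square$

\vspace{10pt}
From now until the end of Section \ref{herm}, we take $q=9$, and $S$
denotes the largest abelian subvariety of $J$ on which $\pi=3$.

\begin{prop}\label{oneandthree}
If $h$ is of Type I or III, then $N>0$.
\end{prop}

\noindent
Proof: For Type I, $S$ is an elliptic curve, and $d(S)^2\le8$ by Lemma
\ref{divides}. So Proposition \ref{two} applies.

For Type III, let $B\subset J$ be the abelian surface with real Weil
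polynomial $h_1=t^2-t-27$. Its complement has real Weil polynomial
$(t-6)^2(t+6)$, and so is killed by $\pi-\bar\pi$. Hence $\Delta(B)$ lies
in the kernel of $\pi-\bar\pi$ on $B$. This kernel has order
$$h_1(6)\,h_1(-6)=3\cdot15=45 .$$
Thus $d(B)^2$ divides $45$, and $d(B)\le3$.

Since $h_1\equiv t(t-1)\pmod 3$, the surface $B$ has $3$-rank one. If
$B_{\bar k}$ contained an elliptic curve, it would be isogenous to the
product of an ordinary and a supersingular curve. It would then have a
unique ordinary elliptic subgroup. That subgroup would be defined over $k$,
and $h_1$ would have an integer root. But $h_1$ has discriminant $109$. So
$B_{\bar k}$ contains no elliptic curve, and Proposition \ref{three}
applies. $\square$

\section{Hermitian Forms}\label{herm}

For the two remaining types, $J$ contains a surface isogenous to the square
of an elliptic curve. We use the following description of such surfaces.

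\vspace{10pt}
\noindent
{\bf (5.1)} Let $E$ be an elliptic curve over $\F_{p^2}$ and let
$R={\rm End}(E)$. Suppose either that $E$ is ordinary and $R=\Z[\pi]$, or
that $R$ has rank $4$. Then $M\mapsto{\rm Hom}_R(M,E)$ is an
anti-equivalence from finitely generated torsion-free left $R$-modules to
abelian varieties isogenous to a power of $E$
(\cite[Theorem 1.1]{JKPRST}; for ordinary curves with maximal order, see
Serre's appendix to \cite{La2}). In particular, if $R$ is Euclidean, every
surface isogenous to $E^2$ is isomorphic to $E^2$.

\vspace{10pt}
\noindent
{\bf (5.2)} Identify $E^2$ with its dual by the product polarization. A
polarization of $E^2$ is then a positive definite Hermitian matrix
$$H=\begin{pmatrix} a & \beta\\ \bar\beta & c\end{pmatrix},
\qquad a,c\in\Z,\quad \beta\in R .$$
Its kernel has order $d^2$, where $d=ac-\beta\bar\beta$, and the curve
$E\times0$ has degree $a$. See \cite[Appendix]{La2} and
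\cite[Section 2]{IKO}.

\begin{prop}\label{typetwo}
If $h$ is of Type II, then $N>0$.
\end{prop}

\noindent
Proof: Here $S$ is a surface. None of the listed values of $h_0(6)$ has a
square divisor greater than $16$, so $d(S)\le4$ by Lemma \ref{divides}.

Since $\pi$ is a scalar on $S$, all endomorphisms of $S_{\bar k}$ are
defined over $k$. So are all its elliptic subgroups, being images of
endomorphisms. If one of them has degree at most $2$, Proposition \ref{two}
applies. If none does and $d(S)\le3$, Proposition \ref{three} applies. It
remains to show that for $d(S)=4$ there is an elliptic subgroup of degree
at most $2$.

By Tate's theorem, $S$ is isogenous to $E^2$, where $E$ is an elliptic
curve over $\F_9$ with $\pi=3$. The ring $R={\rm End}(E)$ is a maximal
order in the quaternion algebra ramified at $3$ and $\infty$ \cite{Wa}. One
such order is
$$\Z[\omega]\oplus\Z[\omega]\,i,\qquad
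\omega^2+\omega+1=0,\quad i^2=-1,\quad i\omega=\bar\omega i,$$
in which $u+vi$ has norm $|u|^2+|v|^2$. Every complex number is within
distance $1/\sqrt3$ of $\Z[\omega]$. So every element of the algebra
differs from an element of this order by one of norm at most $2/3$. The
order is thus Euclidean. It follows that it is the only maximal order up to
conjugacy, and we identify it with $R$. By (5.1), $S\cong E^2$.

Let $H$ be the matrix of $\lambda|_S$. Choose a basis of $R^2$ whose first
vector is a shortest nonzero vector for $H$, so that $c\ge a$. Adding a
multiple of the first vector to the second changes $\beta$ by an arbitrary
element of $aR$. We may therefore assume that $\beta=u+vi$, where $u$ and
$v$ have least absolute value in their classes modulo $a\Z[\omega]$. Then
$$4=ac-\beta\bar\beta\ge a^2-\tfrac23a^2,$$
so $a\le3$. Suppose that $a=3$. The classes modulo $3\Z[\omega]$ are
represented by $0$, the six units, and $\pm\sqrt{-3}$. Hence
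$\beta\bar\beta\in\{0,1,2,3,4,6\}$. On the other hand
$\beta\bar\beta=3c-4\in\{5,8,11,\dots\}$, a contradiction. So $a\le2$, as
required. $\square$

\begin{prop}\label{typefour}
If $h$ is of Type IV, then $N>0$.
\end{prop}

\noindent
Proof: By Lemma \ref{divides}, $d(S)$ is $1$ or $11$. In the first case
Proposition \ref{two} applies. We show that the second case cannot occur.

The complement $B$ of $S$ is isogenous to $E^2$, where $E$ is now an
ordinary elliptic curve with
$$\pi=\frac{-5+\sqrt{-11}}2 .$$
The ring $R=\Z[\pi]$ is the maximal order of discriminant $-11$, which is
Euclidean. By (5.1), $B\cong E^2$. Suppose that $d(S)=d(B)=11$. Then the
matrix $H$ of $\lambda|_B$ has determinant $11$.

The kernel of $H$ is $S\cap B$. It has order $121$ and is killed by
$$\pi-3=\sqrt{-11}\cdot\frac{1+\sqrt{-11}}{2}.$$
The second factor has norm $3$, so $\ker H$ is killed by $\sqrt{-11}$.
Comparing orders gives $\ker H=B[\sqrt{-11}]$. Hence every entry of $H$ is
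divisible by $\sqrt{-11}$ in $R$. Write
$$a=11a',\qquad c=11c',\qquad \beta=\sqrt{-11}\,\gamma,$$
with $a',c'\in\Z$ and $\gamma\in R$. The equation $\det H=11$ becomes
$$11a'c'-\gamma\bar\gamma=1 .$$
Conjugation is trivial on $R/(\sqrt{-11})=\F_{11}$, so $\gamma\bar\gamma$
is a square modulo $11$. But $-1$ is not a square modulo $11$. $\square$

\vspace{10pt}
\noindent
Proof of Theorem \ref{main}: If $N=0$, then $h$ is of one of the four types
by Proposition \ref{list}. In each case Proposition \ref{oneandthree},
\ref{typetwo} or \ref{typefour} gives $N>0$, a contradiction. $\square$

\begin{cor}
Let $q\ge9$. Every smooth cubic threefold over $\F_q$ contains a rational
line. So does every cubic threefold over a nonarchimedean local field with
residue field $\F_q$, if it has an integral equation with smooth reduction.
\end{cor}

\noindent
Proof: The first statement combines Theorem \ref{main} with
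\cite[Theorem 4.5]{DLR}. In the second, the Fano scheme is smooth over the
ring of integers \cite{AK}, so a line on the reduction lifts by Hensel's
lemma. $\square$

\section{The Fields $\F_7$ and $\F_8$}\label{rest}

Our proof depends on the fact that, for $q=9$, the equation $N=0$ forces
$h$ to be reducible. This is no longer true for the two smaller fields.

\begin{exa}
{\rm Put $y=t-5$ and consider
$$h=y^5+18y^4+81y^3+12y^2-7y-1\qquad (q=7),$$
$$h=y^5+19y^4+79y^3-106y^2+29y+1\qquad (q=8).$$
The pair $(s,\sum_{i<j}x_ix_j)$ is $(7,-29)$ for the first and $(6,-51)$
for the second, so the right side of (\ref{count}) vanishes in both cases.

The first polynomial alternates in sign at
$y=-10.25,\,-9,\,-1,\,-0.2,\,0,\,0.29$, and the second at
$y=-10.5,\,-10,\,-1,\,0,\,0.6,\,0.65$. So in both cases all the roots $x_i$
lie in $(-2\sqrt q,2\sqrt q)$. The first has no rational root and has the
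irreducible factor $y^4+y^3+1$ modulo $2$. The second is irreducible modulo
$2$. Both are therefore irreducible.

In the first case $q$ is prime, and in the second the constant term in $t$
is odd. By Honda-Tate theory \cite{Wa}, each is the real Weil polynomial of
a simple abelian variety of dimension $5$.}
\end{exa}

The criteria of Section \ref{theta} say nothing about simple abelian
varieties. We do not know whether either of these isogeny classes contains
the intermediate Jacobian of a cubic threefold.

\end{document}
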